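\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\newcommand{\bC}{\mathbb C}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\bA}{\mathbb A}
\newcommand{\bP}{\mathbb P}
\newcommand{\bfJ}{{\bf J}}
\newcommand{\bfm}{{\bf m}}
\newcommand{\ve}{\varepsilon}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\Pl}{\mathit{Pl}}
\newcommand{\cO}{\mathcal O}
\newcommand{\cB}{\mathcal B}
\DeclareMathOperator{\col}{col}
\DeclareMathOperator{\ltr}{let}
\DeclareMathOperator{\rk}{rk}

\begin{document}

\title[Multiparameter degenerations of positroid varieties]{Colored tableaux and multiparameter degenerations of positroid varieties}
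\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Feigin's global positroid varieties are flat one-parameter families which degenerate the positroid subvarieties of $\Gr_{k,n}$ to unions of affine Richardson varieties. We extend each of them to a flat family with $(n-1)^2$ parameters. The multihomogeneous coordinate ring of this family has a free basis of monomials indexed by colored semistandard tableaux, which we introduce for all $k$. Every fiber is reduced and arithmetically Cohen--Macaulay. We deduce Feigin's cohomology conjecture, and we find generators of the full ideal of a global positroid variety.
\end{abstract}

\maketitle

\section{Introduction}
The positroid varieties $\Pi_\bfJ\subset\Gr_{k,n}$ are intersections of $n$ cyclically rotated Schubert varieties, indexed by juggling patterns $\bfJ=(J_0,\dots,J_{n-1})$ \cite{KLS13}. Feigin \cite{Fe} placed each of them in a family $\underline\Pi_\bfJ\subset\bA^1\times(\Gr_{k,n})^n$, the global positroid variety. His main theorem says that this family is flat and is the closure of its nonzero fibers. For $k=1$ he also found a monomial basis of its multihomogeneous coordinate ring $\underline\Pl_\bfJ$ over $\bC[\ve]$. He asked for colored semistandard tableaux that would do the same for $k>1$, and he stated a conjecture on the cohomology of the special fiber.

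A nonzero fiber of $\underline\Pi_\bfJ$ consists of the points $(g_0U,\dots,g_{n-1}U)$, $U\in\Pi_\bfJ$, for particular diagonal matrices $g_b$. We let all these matrices vary. Attach a variable $q_{a,e}=q_{a+n,e+n}$ to each integer interval $(a,e]$ with $1\le e-a\le n-2$, and attach the variable $q_{0,n}=\ve$ to the single interval $(0,n]$. This gives $(n-1)^2$ variables, denoted collectively by $q$. For $0\le b<n$ and $b<p\le b+n$ put
\begin{equation}\label{eq:t}
t_{b,p}=\prod_{(a,e]\supset(b,p]}q_{a,e}^{-1},
\end{equation}
where the product runs over the intervals just listed. Let $g_b(q)$ be the diagonal matrix with entry $t_{b,p}$ in position $p \bmod n$. The \emph{extended positroid family}
\[
\widehat\Pi_\bfJ\subset\bA^{(n-1)^2}\times(\Gr_{k,n})^n
\]
is the reduced closure of the set of points $(q,g_0(q)U,\dots,g_{n-1}(q)U)$, where $U\in\Pi_\bfJ$ and all coordinates of $q$ are nonzero. Every translate of the diagonally embedded $\Pi_\bfJ$ by $n$ invertible diagonal matrices is a fiber (Lemma \ref{lem:torus}). We write $\widehat\Pl_\bfJ$ for the multihomogeneous coordinate ring of $\widehat\Pi_\bfJ$. It is generated over $\bC[q]$ by the Pl\"ucker coordinates $\Delta^{(b)}_I$ of colors $b\in\bZ_n$.

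A monomial in these coordinates can be drawn as a periodic array of letters. We call the array a \emph{colored tableau} if certain quadrants contain no increasing chain of length $k+1$. A colored version of promotion then singles out the \emph{$\bfJ$-admissible} tableaux. Our main theorem is as follows.

\begin{thm}\label{thm:A}
For every juggling pattern $\bfJ$, the ring $\widehat\Pl_\bfJ$ is a free $\bC[q]$-module, and the monomials of the $\bfJ$-admissible colored tableaux form a basis. In particular, $\widehat\Pi_\bfJ$ is flat over $\bA^{(n-1)^2}$. Setting all variables except $\ve$ equal to $1$ turns $\widehat\Pl_\bfJ$ into $\underline\Pl_\bfJ$, so the same monomials form a basis of $\underline\Pl_\bfJ$ over $\bC[\ve]$.
\end{thm}

The construction of the basis commutes with rotation. For $k=1$ it gives Feigin's basis, and tableaux of a single color are the usual rectangular semistandard tableaux. The basis controls all fibers at once.

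\begin{thm}\label{thm:B}
Let $X$ be the scheme-theoretic fiber of $\widehat\Pi_\bfJ$ over a closed point, and let $A$ be the corresponding specialization of $\widehat\Pl_\bfJ$.
\begin{enumerate}
\item The defining ideal of $A$ has a squarefree initial ideal which does not depend on the point. The ring $A$ is reduced and Cohen--Macaulay.
\item For all $\bfm\in\bZ_{\ge0}^n$ one has $A_\bfm=H^0(X,\cO(\bfm))$ and $H^{>0}(X,\cO(\bfm))=0$.
\item The rings $\widehat\Pl_\bfJ$ and $\underline\Pl_\bfJ$ are normal and Cohen--Macaulay.
\end{enumerate}
\end{thm}

For the special fiber of $\underline\Pi_\bfJ$, part (2) is \cite[Conjecture 4.9]{Fe}. The equations proposed in \cite{Fe} describe the ideal of that fiber only up to saturation. Our last theorem describes the ideal itself. For $b,c\in\bZ_n$ let $(b,c]=\{b+1,\dots,c\}\subset\bZ_n$, with $(b,b]=\emptyset$.

\begin{thm}\label{thm:C}
The ideal of $\underline\Pi_\bfJ$, and that of each of its fibers, is generated by the variables $\Delta^{(b)}_I$ such that $\Delta_I$ vanishes on $\Pi_\bfJ$, together with the quadrics
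\begin{equation}\label{eq:quad}
\sum_{i\in L\setminus P}(-1)^{|P\cap[i]|+|L\cap[i]|}\,\ve^{|\{i\}\cap(b,c]|}\,\Delta^{(b)}_{P\cup i}\Delta^{(c)}_{L\setminus i},
\end{equation}
where $b,c\in\bZ_n$, $P\in\binom{[n]}{k-1}$ and $L\in\binom{[n]}{k+1}$.
\end{thm}

We now describe the closest earlier work. When $\Pi_\bfJ=\Gr_{k,n}$, the one-parameter family is the Iwahori local model. Its flatness and the reducedness of its special fiber are due to G\"ortz \cite{Go}. See \cite{He} for its singularities and \cite{Zhu} for sections of line bundles. For two lattices, the local model is a base change of Brion's multiparameter degeneration of the diagonal \cite{Br}, \cite[Section 8.2]{PRS}. For $k=1$, degenerations of the diagonal are reduced and Cohen--Macaulay by \cite{CS}. In the uncolored case, standard monomials for $\Pi_\bfJ$ are described in \cite{KLS14,AGH}, and our admissibility condition follows Lam's cyclic Demazure crystal \cite{Lam19}. Our promotion is a periodic relative of the transformations of chain-avoiding fillings in \cite{BWX,Ru}, and related periodic arrays index affine crystals in \cite{FLOTW}. The quadrics \eqref{eq:quad} are the quiver Pl\"ucker relations of \cite{LW}.

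Section \ref{sec:prelim} states the results that we quote. Section \ref{sec:tab} introduces colored tableaux and promotion. In Section \ref{sec:family} we deduce Theorems \ref{thm:A} and \ref{thm:B} from a straightening law for $\Pi_\bfJ$, and in Section \ref{sec:pos} we prove that law using total positivity. Section \ref{sec:ideal} contains the proof of Theorem \ref{thm:C}.

\section{Preliminaries}\label{sec:prelim}
\subsection{Positroid varieties}
Fix $1\le k<n$, and identify $[n]=\{1,\dots,n\}$ with $\bZ_n$. Let $R=\bigoplus R_m$ be the homogeneous coordinate ring of $\Gr_{k,n}$, with Pl\"ucker coordinates $\Delta_I$. A $k$-subset of an integer interval $(a,a+n]$ is identified with its set of residues. We write $I\le_aK$ if the lifts of $I$ and $K$ to $(a,a+n]$, listed increasingly, compare componentwise.

A juggling pattern is a collection of $k$-subsets $J_b\subset[n]$, $b\in\bZ_n$, such that $j-1\in J_{b+1}$ for all $j\in J_b\setminus\{1\}$. Call $I$ a \emph{basis} of $\bfJ$ if $I\ge_aJ_a+a$ for all $a$. Equivalently, $|I\cap D|\le r(D)$ for every cyclic interval $D=(a,a+e]$, $0<e<n$, where $r(D)=|J_a\cap[e]|$. The homogeneous coordinate ring $R_\bfJ$ of $\Pi_\bfJ$ has the following properties.
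\begin{itemize}
\item[(P1)] It is the quotient of $R$ by the $\Delta_I$ such that $I$ is not a basis of $\bfJ$ (\cite[Theorem 5.15]{KLS13}, \cite{Oh}).
\item[(P2)] It is a normal domain with a Gr\"obner degeneration to the Stanley--Reisner ring of a shellable ball \cite{KLS13,KLS14}. Hence it is Cohen--Macaulay, and its top local cohomology lies in negative degrees.
\end{itemize}

\begin{lem}\label{lem:lift}
Fix $b\in\bZ_n$ and a basis $I$ of $\bfJ$. The points of $\Pi_\bfJ$ whose $\le_b$-smallest nonzero Pl\"ucker coordinate is $\Delta_I$ form a dense subset of a positroid variety $\Pi_{\bfJ^I}$.
\end{lem}
\begin{proof}
By \cite{KLS13}, juggling patterns correspond to bounded affine permutations $w_\bfJ$. These form a lower ideal in the Bruhat order, and $\Pi_{\bfJ'}\subset\Pi_\bfJ$ if and only if $w_{\bfJ'}\ge w_\bfJ$. The set $J_b$ records the coset of $w_\bfJ$ modulo a maximal parabolic subgroup. Our set is nonempty, and it is the union of the strata with $w_{\bfJ'}\ge w_\bfJ$ and $w_{\bfJ'}$ in a fixed coset. By Deodhar's lemma \cite{De}, the elements of a parabolic coset lying above a given element have a minimum, if there are any. This minimum is bounded, and it defines $\bfJ^I$.
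\end{proof}

\subsection{Global positroid varieties}
We use the coordinates of \cite[Section 2.6]{Fe}. They differ from those in the introduction of that paper by a cyclic relabeling in each factor. Let $\psi_b$ be the operator on $\bC^n$ which multiplies coordinate $b+1$ by $\ve$. The family $\underline\Gr_{k,n}$ consists of all $(\ve,U_0,\dots,U_{n-1})$ with $\psi_bU_b\subset U_{b+1}$ for $b\in\bZ_n$. Its reduced subvariety $\underline\Pi_\bfJ$ is given by $\Delta_I(U_b)=0$ for $I\not\ge_bJ_b+b$.
\begin{itemize}
\item[(G1)] The part $\ve\ne0$ is dense in $\underline\Pi_\bfJ$ \cite[Theorem 1.1]{Fe}. Thus $\underline\Pl_\bfJ$ is the $\bC[\ve]$-subalgebra of $R_\bfJ[\ve,y_0,\dots,y_{n-1}]$ generated by the elements $\Delta_I^{(b)}=y_b\,\ve^{|I\cap[b]|}\Delta_I$, $0\le b<n$.
\item[(G2)] The special fiber $\Gr_{k,n}(0)$ of $\underline\Gr_{k,n}$ is a union of affine Schubert varieties. They are the closures of the Iwahori orbits of the points $(U,\dots,U)$, where $U$ is a coordinate subspace (\cite{Go}, \cite[Section 2.5]{Fe}).
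\end{itemize}
We omit the subscript $\bfJ$ when $\Pi_\bfJ=\Gr_{k,n}$.

\subsection{The dual canonical basis}
The dual canonical basis $\cB$ of $R$ consists of torus weight vectors and contains the $\Delta_I$. We need three further properties.
\begin{itemize}
\item[(B1)] Its elements are nonnegative at points whose Pl\"ucker coordinates are all nonnegative (Lusztig; see \cite[Theorem 2.1]{Lam19}).
\item[(B2)] Products of its elements expand in $\cB$ with nonnegative coefficients \cite[Theorem 14.4.13]{Lu}.
\item[(B3)] The elements of $\cB$ of a given weight in $R_2$ are the Temperley--Lieb invariants $H_\tau$. They are indexed by the noncrossing perfect matchings $\tau$ of the indices of multiplicity one. One has $\Delta_I\Delta_K=\sum H_\tau$, summed over the $\tau$ \emph{compatible} with $(I,K)$, meaning that each arc joins $I\setminus K$ to $K\setminus I$ (\cite{Lam15}, \cite[Theorems 2.1 and 3.1]{Lam19}).
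\end{itemize}

\section{Colored tableaux}\label{sec:tab}
\subsection{Fillings and tableaux}
A \emph{color sequence} of degree $m\ge1$ is a weakly increasing integer sequence $(b_j)_{j\in\bZ}$ with $b_{j+m}=b_j+n$. Up to a shift of $j$, it is the same as a multidegree $\bfm$ of sum $m$, where $m_b=\#\{j:b_j=b\}$. A \emph{filling} is a set $T\subset\bZ^2$, invariant under translation by $(m,n)$, whose $j$-th \emph{column} $I_j=\{p:(j,p)\in T\}$ is a $k$-subset of $(b_j,b_j+n]$ for each $j$. Its \emph{content} is the multiset of residues modulo $n$ in $m$ consecutive columns. We put
\[
\Delta_T=\Delta_{I_1}\cdots\Delta_{I_m}\in R_m,\qquad
\underline\Delta_T=\Delta^{(b_1)}_{I_1}\cdots\Delta^{(b_m)}_{I_m}.
\]
In degree zero we use the empty tableau and the monomial $1$.

An entry $x=(j,p)$ has column $\col x=j$ and letter $\ltr x=p$. Write $x\prec x'$ if $\col x\le\col x'$ and $\ltr x<\ltr x'$. An \emph{$h$-chain} is a sequence of entries $x_1\prec\dots\prec x_h$. Consider the quadrants
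\[
Q_l=\{(j,p): j\le l,\ p>b_l\},\qquad l\in\bZ.
\]
The entries of $T\cap Q_l$ have columns in $(l-m,l]$ and letters in $(b_l,b_l+n]$.

\begin{dfn}
A filling $T$ is a \emph{(colored) tableau} if none of the sets $T\cap Q_l$ contains a $(k+1)$-chain.
\end{dfn}

\begin{example}\label{ex:one}
Let $b_1=\dots=b_m$ and $1\le j<m$. If the $r$-th letter of $I_j$ is smaller than the $r$-th letter of $I_{j+1}$, then the first $r$ letters of $I_j$ and the last $k-r+1$ letters of $I_{j+1}$ give a forbidden chain. So the columns $I_m,\dots,I_1$ of a tableau form a semistandard tableau.
\end{example}

\begin{example}
For $k=1$, the forbidden configuration is $b_j\le b_{j'}<p<p'$ for entries $(j,p),(j',p')$ with $j<j'$. For distinct colors this is the second condition of \cite[Definition A.4]{Fe}. For $k>1$ it is not enough to test pairs of columns. For example, take $k=2$, $n=5$ and the columns $\{1,3\},\{2,4\},\{3,5\}$ with colors $0,1,2$. Any two of them form a tableau, but the letters $3,4,5$ of the three columns form a forbidden chain.
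\end{example}

\subsection{Straightening}
The numbers
\[
M_{s,e}(T)=\#\{(j,p)\in T: j\ge s,\ p\le e\},\qquad s,e\in\bZ,
\]
are finite and determine $T$. For fillings with the same colors and content, write $T\trianglelefteq T'$ if $M_{s,e}(T)\le M_{s,e}(T')$ for all $s,e$.

Let $\gamma$ be a chain in $T\cap Q_l$. A \emph{shuffle} of $\gamma$ redistributes its letters among its columns, each column receiving as many letters as it gave. Any letter exceeding $b_j+n$ in column $j$ is then lowered by $n$, and these changes are repeated periodically. We discard the shuffle if a column acquires a repeated letter. Otherwise the result is a filling, because $b_l-n\le b_j\le b_l$ for the columns involved.

\begin{lem}\label{lem:str}
A nontrivial shuffle gives a filling $T'\triangleright T$. If $\gamma$ has length $k+1$, then $\sum\pm\Delta_{T'}=0$, where the sum runs over all shuffles. Consequently, for any filling $T$, the element $\Delta_T$ is an integer combination of the $\Delta_{T'}$ with $T'\trianglerighteq T$ a tableau.
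\end{lem}
\begin{proof}
The entries of $\gamma$ with column $\ge s$ form a final segment, and those with letter $\le e$ form an initial segment. So no redistribution decreases the number of entries with both properties, and a nontrivial one increases it for some $s,e$. This applies to every translate of $\gamma$. Lowering a letter does not decrease any $M_{s,e}$. This proves the first claim.

Write the $\Delta_{I_j}$, $l-m<j\le l$, as minors of a $k\times n$ matrix, and antisymmetrize their product over the $k+1$ vectors given by $\gamma$. The result is zero, since these vectors lie in $\bC^k$. Dividing by the number of permutations preserving the columns gives the relation. The last claim follows by descending induction, as there are finitely many fillings with given colors.
\end{proof}

\subsection{Promotion}
Consider a finite set of entries whose longest chains have length $h$. Say that an entry has \emph{level} $r$ if it is the $r$-th member of an $h$-chain. Splicing chains shows that the level is unique, and that entries of equal level are incomparable. Such entries therefore have distinct columns, and their letters weakly decrease as the column increases.

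Let $c_r$ be the entry of level $r$ with the largest column. It precedes some entry of level $r+1$, so $\col c_r\le\col c_{r+1}$. Also $c_{r+1}$ follows some entry of level $r$, so $\ltr c_r<\ltr c_{r+1}$. We call $c_1\prec\dots\prec c_h$ the \emph{right chain}. Choosing the smallest columns gives the \emph{left chain} in the same way.

Now let $T$ be a tableau with $b_l<b_{l+1}$. Put $i=b_l+1$ and $Q=\{(j,p):j\le l,\ p>i\}$. Increase $b_j$ by one for all $j\equiv l \pmod m$, and call the new colors $b'_j$. We define a filling $\partial T$ with these colors, the \emph{promotion} of $T$ at $l$. All changes below are repeated periodically.
\begin{itemize}
\item[(I)] If $i\notin I_l$, leave $T$ unchanged.
\item[(II)] If $i\in I_l$ and $T\cap Q$ has no $k$-chain, replace $(l,i)$ by $(l,i+n)$.
\item[(III)] Otherwise let $c_r=(j_r,i_r)$, $1\le r\le k$, be the right chain of $T\cap Q$. Put $i_0=i$ and $j_{k+1}=l$. Replace $c_1,\dots,c_k,(l,i)$ by the entries $d_r=(j_{r+1},i_r)$, $0\le r\le k$.
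\end{itemize}
In case (III) we will repeatedly use the defining property of the right chain:
\begin{equation}\label{eq:ext}
\text{if $x$ is the $r$-th member of a $k$-chain in $T\cap Q$ and $\col x\ge j_r$, then $x=c_r$.}
\end{equation}
For instance, if $r\ge1$ and $d_r\in T$, then substituting $d_r$ for $c_r$ in the right chain shows that $d_r=c_r$. Also $d_0\notin T$, since otherwise $d_0,c_1,\dots,c_k$ would be a forbidden chain in $Q_l$. Thus no collisions occur, and each column keeps $k$ letters. Each new letter in a column $j$ is at most $b_j+n$, and column $l$ no longer contains $i$. So in case (III), $\partial T$ is a filling for both the old and the new colors.

\begin{lem}\label{lem:reroute}
Suppose that case (III) applies.
\begin{enumerate}
\item Let $\gamma$ be a chain in $\partial T\cap Q_l$ with columns $<l$. Then $T\cap Q_l$ has a chain of the same length whose last column is at most that of $\gamma$. Its first entry is that of $\gamma$, except that $d_{r-1}$ is replaced by $c_r$.
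\item Let $\gamma$ be a chain in $\partial T\cap Q$. Then $T\cap Q$ has a chain of the same length whose first letter is at least that of $\gamma$. Its last entry is that of $\gamma$, except that $d_r$ is replaced by $c_r$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) Let $x$ be the first entry of $\gamma$. By induction on the length, replace the rest of $\gamma$ by a chain $f_1\prec\dots\prec f_t$ in $T$. We still have $x\prec f_1$. We are done unless $x=d_{r-1}$ for some $r\le k$. In that case all $f_u$ lie in $Q$. Moreover $f_1\ne c_r$, since $f_1$ is either an entry of $\partial T$ other than the $d$'s, or $c_{r'}$ with $r'>r$.

Suppose that $u\ge1$, $r+u-1\le k$ and $\ltr f_u\le i_{r+u-1}$. We claim that $\col f_u\ge j_{r+u}$. Otherwise
\[
c_1,\dots,c_{r-1},f_1,\dots,f_u,c_{r+u},\dots,c_k
\]
is a $k$-chain, and $\col f_1\ge j_r$ contradicts \eqref{eq:ext}. Since $\col f_u<l$, the claim also gives $r+u\le k$. Take the largest $v\in[0,t]$ such that $\ltr f_u\le i_{r+u-1}$ for $1\le u\le v$. Then $c_r,\dots,c_{r+v},f_{v+1},\dots,f_t$ is the required chain.

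(2) Let $x$ be the last entry of $\gamma$. By induction, replace the rest by $f_t\prec\dots\prec f_1$ in $T\cap Q$, so that $f_1\prec x$. We are done unless $x=d_r$ for some $r\ge1$. Suppose that $1\le u\le r$ and $\col f_u>j_{r-u+1}$. Then $\ltr f_u\le i_{r-u}$, since otherwise the $k$-chain
\[
c_1,\dots,c_{r-u},f_u,\dots,f_1,c_{r+1},\dots,c_k
\]
contradicts \eqref{eq:ext}. As $\ltr f_u>i$, this also gives $u<r$. Take the largest $v\in[0,t]$ such that $\col f_u>j_{r-u+1}$ for $1\le u\le v$. Then $f_t,\dots,f_{v+1},c_{r-v},\dots,c_r$ is the required chain.
\end{proof}

\begin{prop}\label{prop:prom}
The filling $\partial T$ is a tableau, and the map $\partial$ is injective.
\end{prop}
\begin{proof}
In case (I) the quadrants only shrink. In the other cases, suppose that $\partial T$ has a $(k+1)$-chain $\gamma$ in the new quadrant of index $l'$. By periodicity we may assume $l-m\le l'<l$, so that $i-n\le b'_{l'}<i$.

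In case (II), $\gamma$ must contain the new entry $(l-m,i)$. Take the part of $\gamma$ after this entry, and follow it by the translate by $(m,n)$ of the part before it. The former has columns $\le l'$ and letters in $(i,b'_{l'}+n]$. The latter has columns in $(l',l]$ and letters $>b'_{l'}+n$. We obtain a $k$-chain in $T\cap Q$, a contradiction.

In case (III), split $\gamma$ into three consecutive parts. The part $\gamma_1$ consists of the entries with column $\le l-m$, the part $\gamma_3$ of those with letter $\ge i$, and $\gamma_2$ of the rest. Then $\gamma_2\subset T$ and $\gamma_1+(m,n)\subset Q$. Replace $\gamma_1$ using Lemma \ref{lem:reroute}(2), and $\gamma_3$ using Lemma \ref{lem:reroute}(1). This gives a $(k+1)$-chain in $T\cap Q_{l'}$, again a contradiction.

We turn to injectivity. Case (II) occurs exactly when $(l,i+n)\in\partial T$. Of the other two cases, (III) is the one in which $\partial T\cap Q_l$ has a $(k+1)$-chain. It remains to recover the entries $d_r$ in case (III). We show that they form the left chain $e_0\prec\dots\prec e_k$ of $\partial T\cap Q_l$. This chain does have length $k+1$, because $\partial T\cap Q$ has no $(k+1)$-chain.

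Suppose that the chains differ, and let $[r,s]$ be a maximal interval of indices $u$ with $e_u\ne d_u$. By uniqueness of levels, none of $e_r,\dots,e_s$ is one of the $d$'s. So they lie in $T\setminus\{c_1,\dots,c_k\}$. If $s<k$, then $\col e_s<j_{s+1}$ and $\ltr e_s<\ltr e_{s+1}=i_{s+1}$, so $e_s\prec c_{s+1}$. If $r=0$, then $e_0,\dots,e_s,c_{s+1},\dots,c_k$ is a forbidden chain of $T$. If $r>0$, then $d_{r-1}\prec e_r$, and the $k$-chain $c_1,\dots,c_{r-1},e_r,\dots,e_s,c_{s+1},\dots,c_k$ contradicts \eqref{eq:ext}.
\end{proof}

For any $a\in\bZ$, promotions can make all colors congruent to $a$ modulo $n$. Indeed, index the columns so that $a-n<b_1\le\dots\le b_m\le a$, and raise $b_m,b_{m-1},\dots,b_1$ to $a$ in turn.

\begin{cor}\label{cor:Gr}
For each color sequence of degree $m$, the elements $\Delta_T$ with $T$ a tableau form a basis of $R_m$. Every promotion is a bijection.
\end{cor}
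\begin{proof}
These elements span by Lemma \ref{lem:str}. By Proposition \ref{prop:prom} and Example \ref{ex:one}, their number is at most the number of semistandard $k\times m$ tableaux in $n$ letters, which is $\dim R_m$.
\end{proof}

Let $T^N$ be obtained from $T$ by replacing each column by a block of $N$ copies of it, all of the same color. A chain of $T^N$ projects to a chain of $T$, so $T^N$ is a tableau whenever $T$ is.

\begin{lem}\label{lem:power}
Promoting $T^N$ at the $N$ copies of column $l$, from the last to the first, gives $(\partial T)^N$.
\end{lem}
\begin{proof}
Let $T_s$ be the filling whose $j$-th block consists of $N-s$ copies of column $j$ of $T$, followed by $s$ copies of column $j$ of $\partial T$. Call these the old and the new copies. Assume that $s<N$ promotions have produced $T_s$. In particular, $T_s$ is a tableau. Let $l^*$ be the last old copy of column $l$, and let $Q^*$ be the region $Q$ for the promotion at $l^*$. We must show that this promotion gives $T_{s+1}$.

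This is clear in case (I). In case (II), the entries of $T_s\cap Q^*$ project to $T\cap Q$, so case (II) applies again.

In case (III), suppose that a new copy of $d_r$ is the $t$-th member of a $k$-chain $\gamma$ in $T_s\cap Q^*$. Take the copies of $d_0,\dots,d_k$ which occupy the same place in their blocks. If $t\le r$, then $d_0,\dots,d_r$ followed by the rest of $\gamma$ is a chain of length $>k$ in the quadrant of $l^*$. If $t>r$, then the first $t$ members of $\gamma$ followed by $d_{r+1},\dots,d_k$ form such a chain in the quadrant of a new copy of column $l$. Both are impossible.

Hence every $k$-chain in $T_s\cap Q^*$ projects to $T\cap Q$. It uses no new copy of $c_r$, because $c_r\in\partial T$ only if $c_r=d_r$. By \eqref{eq:ext}, the right chain consists of the last old copies of $c_1,\dots,c_k$. The promotion therefore gives $T_{s+1}$.
\end{proof}

\subsection{Admissible tableaux}
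\begin{dfn}
Let $T$ be a tableau and $0\le a<n$. Apply promotions until all colors are congruent to $a$. Let $\kappa_a(T)\subset[n]$ be the last column of color $a$, with $a$ subtracted from each letter. We call $T$ \emph{$\bfJ$-admissible} if $\kappa_a(T)\ge J_a$ componentwise for all $a$.
\end{dfn}

We show in Section \ref{sec:pos} that $\kappa_a(T)$ does not depend on the chosen promotions.

\begin{thm}\label{thm:basis}
Fix $\bfJ$ and a color sequence of degree $m$.
\begin{enumerate}
\item The elements $\Delta_T$, with $T$ a $\bfJ$-admissible tableau, form a basis of $R_{\bfJ,m}$.
\item For any filling $T$, the expansion of $\Delta_T$ in this basis involves only tableaux $T'\trianglerighteq T$.
\item If $T$ is $\bfJ$-admissible, then so is $T^N$ for all $N\ge1$.
\end{enumerate}
\end{thm}

If $\Pi_\bfJ=\Gr_{k,n}$, then $J_a=[k]$ for all $a$ and every tableau is admissible. In this case the theorem has already been proved. The general case is proved in Section \ref{sec:pos}. For $k=1$, part (1) shows that a tableau is admissible exactly when none of its variables vanishes on $\Pi_\bfJ$. So we recover the monomials of \cite[Definition A.4]{Fe}.

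\section{The extended positroid family}\label{sec:family}
In this section we prove Theorems \ref{thm:A} and \ref{thm:B} for any $\bfJ$ which satisfies Theorem \ref{thm:basis}. In particular, we prove them for the Grassmannian, and that case will be used in Section \ref{sec:pos}.

\subsection{The family}
\begin{lem}\label{lem:torus}
The map $q\mapsto(t_{b,p})$ is an isomorphism from $(\bC^*)^{(n-1)^2}$ to the torus of $n\times n$ matrices with nonzero entries, taken modulo rescaling of rows and columns.
\end{lem}
\begin{proof}
Read both indices of $t_{b,p}$ modulo $n$. From \eqref{eq:t} one gets
\[
q_{a,e}=\frac{t_{a-1,e}\,t_{a,e+1}}{t_{a-1,e+1}\,t_{a,e}}\quad(1\le e-a\le n-2),\qquad
\ve=\prod_{b=0}^{n-1}\frac{t_{b,b+n}}{t_{b,b+n-1}}.
\]
These expressions are invariant under the rescalings. So our homomorphism has a left inverse, and both tori have dimension $(n-1)^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
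By definition, $\widehat\Pl_\bfJ$ is the $\bC[q]$-subalgebra of the ring $R_\bfJ[q^{\pm1},y_0,\dots,y_{n-1}]$ generated by the elements $\Delta_I^{(b)}=y_b\Delta_I\prod_{p\in I}t_{b,p}$. Thus $\underline\Delta_T=y^\bfm t^T\Delta_T$ for a Laurent monomial $t^T$ in $q$. By \eqref{eq:t}, the exponent of $q_{a,e}^{-1}$ in $t^T$ counts the entries $(j,p)\in T$ with $b_j\ge a$ and $p\le e$. This number is $M_{s,e}(T)$, where $s$ is the first index with $b_s\ge a$. Hence $t^T/t^{T'}\in\bC[q]$ whenever $T\trianglelefteq T'$.

Theorem \ref{thm:basis}(2) now gives, for every filling $T$,
\begin{equation}\label{eq:str}
\underline\Delta_T=\sum_{T'}c_{T'}\,\frac{t^T}{t^{T'}}\,\underline\Delta_{T'},\qquad c_{T'}\in\bC,
\end{equation}
where the sum runs over admissible tableaux $T'\trianglerighteq T$. So the admissible monomials span over $\bC[q]$. They are independent by Theorem \ref{thm:basis}(1).

Set all variables except $\ve$ equal to $1$. The specialized ring maps to $R_\bfJ[\ve^{\pm1},y]$ by $\Delta^{(b)}_I\mapsto y_b\ve^{|I\cap[b]|-k}\Delta_I$. The images of the basis elements are independent, so this map is injective. After rescaling the $y_b$, its image is $\underline\Pl_\bfJ$ by (G1).
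\end{proof}

\subsection{The fibers}
\begin{proof}[Proof of Theorem \ref{thm:B}]
Let $S$ be the polynomial ring over $\bC$ in the variables $\Delta^{(b)}_I$. Order the variables so that the order on color $b$ extends $\le_b$. Compare monomials $\underline\Delta_T$ first by degree, then by the total degree of $t^T$, and then reverse lexicographically.

Write a nonadmissible monomial as $\underline\Delta_T$, with the variables of each color in weakly decreasing order. We claim that $\underline\Delta_{T'}<\underline\Delta_T$ whenever $T'\triangleright T$. Since $t^T/t^{T'}\in\bC[q]$, this is clear unless $t^T=t^{T'}$. In that case, Lemma \ref{lem:torus} shows that $T$ and $T'$ have the same content in each color separately. Fix a color, and let $s$ be the last column of this color in which they differ, if there is one. The inequalities $M_{s,e}(T)\le M_{s,e}(T')$ give $I'_s<I_s$ componentwise. So the part of $\underline\Delta_{T'}$ of this color is reverse lexicographically smaller than that of $\underline\Delta_T$. The claim follows.

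By \eqref{eq:str}, every nonadmissible monomial lies in the initial ideal of $\ker(S\to A)$. The admissible monomials form a basis of $A$, so they are exactly the standard monomials. By Theorem \ref{thm:basis}(3) they are closed under taking powers. Hence the initial ideal is squarefree, and $A$ is reduced.

At the point $q=(1,\dots,1)$, the ring $A$ is the Segre product $\bigoplus_mR_{\bfJ,m}\otimes\bC[y]_m$. By \cite[Chapter 4]{GW}, a Segre product of two Cohen--Macaulay standard graded rings of dimension at least two, with top local cohomology in negative degrees, is Cohen--Macaulay. Its canonical module is the Segre product of their canonical modules. By (P2), this particular $A$ is Cohen--Macaulay, and its canonical module $\omega_A$ lives in multidegrees with all coordinates $\ge1$. If $\Pi_\bfJ$ is a point, the same is true because $A=\bC[y]$.

Conca and Varbaro \cite{CV} proved that depth is preserved on passing to a squarefree initial ideal. So the common initial ideal, and therefore every specialization $A$, is Cohen--Macaulay. This proves (1).

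For a Cohen--Macaulay ring, the multigraded Hilbert series of $\omega_A$ is determined by that of $A$. So the statement about the multidegrees of $\omega_A$ holds for every fiber. Put $\nu=\binom nk$, and let $F_\bullet$ be the minimal multigraded free resolution of $A$ over $S$. Then $\mathrm{Hom}(F_\bullet,S(-\nu,\dots,-\nu))$ is the minimal resolution of $\omega_A$. Hence each summand $S(-{\bf s})$ of $F_\bullet$ has $s_b<\nu$ for all $b$. For $\bfm\ge0$, the line bundle $\cO(\bfm-{\bf s})$ on $(\bP^{\nu-1})^n$ therefore has no higher cohomology, and its space of sections is $S_{\bfm-{\bf s}}$. Sheafifying $F_\bullet$ gives (2).

Finally, $\widehat\Pl_\bfJ$ is flat over $\bC[q]$ with Cohen--Macaulay fibers, so it is Cohen--Macaulay. Let $f$ be the product of the variables $q$. Inverting $f$ gives a Laurent polynomial ring over the Segre product, which is normal by (P2). The quotient by $f$ is free over $\bC[q]/(f)$ and has reduced fibers, so it is reduced. A noetherian domain with these two properties is normal. The same argument with $f=\ve$ applies to $\underline\Pl_\bfJ$.
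\end{proof}

\section{Positivity and the straightening law}\label{sec:pos}
We prove Theorem \ref{thm:basis} by comparing colored tableaux with $\cB$. The main step is to show that $\cB$ is adapted to the global Grassmannian.

\begin{prop}\label{prop:adapt}
Fix $a_1,\dots,a_m\in\{0,\dots,n-1\}$. Let $F_d\subset R_m$ be the span of the products $\Delta_{I_1}\cdots\Delta_{I_m}$ with $\sum_j|I_j\cap[a_j]|\le d$. Then $F_d$ is spanned by a subset of $\cB$.
\end{prop}
\begin{proof}
Call a point of $\underline\Gr_{k,n}$ \emph{positive} if $\ve>0$ and $U_0$ has nonnegative Pl\"ucker coordinates. Let $Z\subset\Gr_{k,n}(0)$ be the set of limits, in the classical topology, of positive points with $\ve\to0$. We first show that $Z$ is Zariski dense in $\Gr_{k,n}(0)$.

Let $z_1,\dots,z_n$ be the coordinates on $\bC^n$, and put $z_{n+1}=(-1)^{k-1}z_1$. For $i\in[n]$ and $s\in\bC$, let $u_i(s)$ act on the $b$-th copy of $\bC^n$ by
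\[
z_i\mapsto z_i+s\ve z_{i+1}\ \text{ if } b\equiv i \!\!\pmod n,\qquad z_i\mapsto z_i+sz_{i+1}\ \text{ otherwise},
\]
fixing the other coordinates. These maps commute with the $\psi_b$, so $u_i(s)$ acts on $\underline\Gr_{k,n}$. For $s\ge0$ it preserves positive points, and hence $Z$. The Zariski closure of $Z$ is therefore stable under $u_i(s)$ for all $s\in\bC$. At $\ve=0$ the $u_i$ are the simple root subgroups of the Iwahori group. Since $Z$ contains the points $(U,\dots,U)$ of (G2), it is dense.

Now let $H\in\cB$ occur in $\Delta_{I_1}\cdots\Delta_{I_m}$, and put $d=\sum_j|I_j\cap[a_j]|$. It suffices to show that $H\in F_d$. Let $d'$ be minimal with $H\in F_{d'}$. By (G1), the component of $\underline\Pl$ of the corresponding multidegree $\bfm$ is $y^\bfm\bigoplus_e\ve^eF_e$. So $h=y^\bfm\ve^{d'}H$ lies in $\underline\Pl\setminus\ve\underline\Pl$. By Theorem \ref{thm:B} for the Grassmannian, $h$ does not vanish identically on $\Gr_{k,n}(0)$.

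On the other hand, (B1) and (B2) give a constant $\lambda$ such that
\[
|h|\le\lambda\,\ve^{d'-d}\,\bigl|\Delta^{(a_1)}_{I_1}\cdots\Delta^{(a_m)}_{I_m}\bigr|
\]
at all positive points. Both sides have the same multidegree, so this holds for any choice of homogeneous coordinates. If $d'>d$, then passing to the limit shows that $h$ vanishes on $Z$. This contradicts density.
\end{proof}

\begin{prop}\label{prop:tri}
For each color sequence of degree $m$ there is a bijection $T\mapsto H_T$ from tableaux to $\cB\cap R_m$ such that
\[
H_T\in\bC^*\Delta_T+\sum_{T'\triangleright T}\bC\Delta_{T'},
\]
where $T'$ runs over tableaux. Moreover, $H_{\partial T}=H_T$ for every promotion.
\end{prop}
\begin{proof}
Put $\eta_I(a)=|I\cap[a]|$ for $I\subset[n]$ and $0\le a<n$, and extend by $\eta_I(a+n)=\eta_I(a)+k$. The columns $j,j+m,\dots$ of a filling together contain exactly the integers $>b_j$ with residue in $I_j$. Hence
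\[
M_{s,e}(T)=\sum_{j=s}^{s+m-1}\bigl(\eta_{I_j}(e)-\eta_{I_j}(\min(b_j,e))\bigr).
\]
The sum of the first terms depends only on the content. So the span of the $\Delta_T$, over the fillings of a given content with $M_{s,e}(T)\ge r$, is a weight space of one of the spaces $F_d$. By Proposition \ref{prop:adapt} it is spanned by a subset of $\cB$. By Lemma \ref{lem:str} it is also spanned by the tableaux among these fillings.

Taking intersections and using Corollary \ref{cor:Gr}, we see that the span $F_{\trianglerighteq T}$ of the $\Delta_{T'}$, over tableaux $T'\trianglerighteq T$, is spanned by a subset of $\cB$. The same holds for its hyperplane $F_{\triangleright T}=\sum_{T'\triangleright T}F_{\trianglerighteq T'}$. Let $H_T$ be the unique element of $\cB$ in $F_{\trianglerighteq T}\setminus F_{\triangleright T}$. This proves the first claim.

For the second claim, we construct $f\in F_{\trianglerighteq T}\setminus F_{\triangleright T}$ which also lies in the space $F_{\trianglerighteq\partial T}$ for the new colors. In cases (I) and (II) take $f=\Delta_T=\Delta_{\partial T}$. In case (III), regard $\partial T$ as a filling for the old colors, and take the relation of Lemma \ref{lem:str} for the chain $d_0,\dots,d_k$. Let $f$ be the sum of the terms in which the letter $i$ is not placed in column $l$. These shuffles give fillings $\trianglerighteq\partial T$ for the new colors, so $f\in F_{\trianglerighteq\partial T}$. The remaining terms are exactly the shuffles of the chain $c_1,\dots,c_k$ in $T$. So $f\in\pm\Delta_T+F_{\triangleright T}$, as required.

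The element $H_T$ occurs in the expansion of $f$ in $\cB$. Hence $H_T=H_{\pi(T)}$ for a tableau $\pi(T)\trianglerighteq\partial T$ with the new colors. Both $\pi$ and $\partial$ are bijections onto the same finite poset, so $\pi=\partial$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:basis}]
By Proposition \ref{prop:tri}, the tableau of color $a$ obtained from $T$ by promotions is determined by $H_T$. So $\kappa_a(T)$ is well defined. Lemma \ref{lem:power} gives $\kappa_a(T^N)=\kappa_a(T)$, which proves (3).

Let $\mathfrak s_a\subset R$ be the ideal generated by the $\Delta_I$ with $I\not\ge_aJ_a+a$. Take $b_1=\dots=b_m=a$. In degree $m$, the ideal $\mathfrak s_a$ is spanned by the $\Delta_T$ for the fillings with $I_m\not\ge_aJ_a+a$. This set of fillings is closed upwards, because $T\trianglelefteq T'$ implies $I'_m\le_aI_m$. By Lemma \ref{lem:str} and Proposition \ref{prop:tri}, $\mathfrak s_a$ is spanned by the $H_T$ with $\kappa_a(T)\not\ge J_a$. By invariance under promotion, this description is valid for every color sequence.

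By (P1), the ideal of $\Pi_\bfJ$ is $\sum_a\mathfrak s_a$. It is therefore spanned by the $H_T$ with $T$ not admissible, and the other $H_T$ form a basis of $R_\bfJ$. For any filling $T$, the image of $\Delta_T$ in $R_\bfJ$ is a combination of the $H_{T'}$ with $T'\trianglerighteq T$ admissible. If $T$ is itself an admissible tableau, then $H_T$ has a nonzero coefficient. This triangularity gives (1) and (2).
\end{proof}

This completes the proofs of Theorems \ref{thm:A} and \ref{thm:B} for all $\bfJ$.

\section{The ideal of relations}\label{sec:ideal}
By (G1), the quadrics \eqref{eq:quad} become multiples of Pl\"ucker relations, so they vanish in $\underline\Pl_\bfJ$. Put $A_\bfJ=\underline\Pl_\bfJ/(\ve)$. Let $\widetilde A_\bfJ$ be the quotient of $S$ by the elements listed in Theorem \ref{thm:C}, taken at $\ve=0$. We study the surjection $\widetilde A_\bfJ\to A_\bfJ$, which is bijective in degree one.

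\subsection{Degree two}
Fix colors $b,c$ and a content of degree two, and put $C=(b,c]$. For a matching $\tau$ as in (B3) and $D\subset[n]$, let $\rk_\tau(D)$ be the maximum of $|I\cap D|$ over the pairs $(I,K)$ compatible with $\tau$. The power of $\ve$ in $\Delta^{(b)}_I\Delta^{(c)}_K$ is a constant minus $|I\cap C|$. By Proposition \ref{prop:adapt}, the $H_\tau$, multiplied by suitable powers of $\ve$, give a basis $\bar H_\tau$ of our component of $\underline\Pl/(\ve)$. By (B3),
\begin{equation}\label{eq:TL}
\Delta^{(b)}_I\Delta^{(c)}_K=\sum\bar H_\tau,
\end{equation}
where the sum runs over the $\tau$ compatible with $(I,K)$ such that $\rk_\tau(C)=|I\cap C|$. The ideal of $\Pi_\bfJ$ is spanned by a subset of $\cB$. So the kernel of the map to $A_\bfJ$ is spanned by the $\bar H_\tau$ such that $H_\tau$ vanishes on $\Pi_\bfJ$. By (P1) and (B3), these are the $\tau$ compatible with some $(I,K)$ in which $I$ is not a basis of $\bfJ$.

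Call a total order on $[n]$ \emph{good} if $C$ is an initial segment and one of the following holds:
\begin{itemize}
\item[(a)] all initial segments are cyclic intervals;
\item[(b)] each of $C$ and $[n]\setminus C$ is traversed from one end to the other.
\end{itemize}
Given a good order, let $(I_\tau,K_\tau)$ be the compatible pair in which $I_\tau$ contains the earlier end of every arc of $\tau$.

The set $I_\tau$ determines $\tau$. In case (a), read the indices in order. Since $\tau$ is noncrossing, an endpoint outside $I_\tau$ must be joined to the nearest unmatched endpoint in the interval read so far. In case (b), this rule recovers the arcs inside $C$. The reversed rule recovers the arcs inside the complement, and the remaining endpoints can be joined across in only one noncrossing way.

It follows from \eqref{eq:TL} that
\begin{equation}\label{eq:tri}
\Delta^{(b)}_{I_\sigma}\Delta^{(c)}_{K_\sigma}=\bar H_\sigma+\sum\bar H_{\sigma'},
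\end{equation}
where each $I_{\sigma'}$ is different from $I_\sigma$. It is obtained from $I_\sigma$ by moving elements to earlier places within $C$ or within its complement.

\begin{lem}\label{lem:two}
The map $\widetilde A_\bfJ\to A_\bfJ$ is bijective in degree two.
\end{lem}
\begin{proof}
First let $\Pi_\bfJ=\Gr_{k,n}$. The case $b=c$ is classical, so let $b\ne c$. Regard the monomials as elements of $\Lambda(\bC^n\otimes\bC^2)$. Those of our content span the zero weight space of the $\mathfrak{sl}_2$-module $V'\otimes V''$. Here $V'$ and $V''$ have one tensor factor $\bC^2$ for each index of multiplicity one inside and outside $C$, respectively. Let $e,f$ be the Chevalley generators. At $\ve=0$, the quadrics for $(b,c)$ and for $(c,b)$ span the images of $1\otimes e$ and $f\otimes1$. The quotient is the zero weight space of $(V'/fV')\otimes(V''/eV'')$. Its dimension is $\dim(V'\otimes V'')^{\mathfrak{sl}_2}$, which is the number of matchings $\tau$. So the quadrics span all relations.

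For general $\bfJ$, let $H_\tau$ vanish on $\Pi_\bfJ$. We must express $\bar H_\tau$ through monomials $\Delta^{(b)}_I\Delta^{(c)}_K$ in which $I$ or $K$ is not a basis. There is a cyclic interval $D$ with $\rk_\tau(D)>r(D)$. Let $E$ be either $D$ or its complement. If $(I,K)$ has our content and $|I\cap E|\ge\rk_\tau(E)$, then $I$ in the first case, or $K$ in the second, has at least $\rk_\tau(D)$ elements in $D$. So it is not a basis.

If $E$ can be chosen to contain $C$ or to be contained in it, do so. Then take an order of type (a) in which $E$ is also an initial segment. Otherwise $C$ and $D$ cut the circle into four nonempty intervals. The arcs of $\tau$ cannot join both pairs of opposite intervals, so we can choose $E$ such that no arc joins $C\setminus E$ to $E\setminus C$. Then take the order of type (b) which traverses $C$ and its complement starting from their ends in $E$.

In both cases $|I_\tau\cap E|=\rk_\tau(E)$, and every term of \eqref{eq:tri} satisfies $|I_{\sigma'}\cap E|\ge|I_\sigma\cap E|$. Inverting \eqref{eq:tri} expresses $\bar H_\tau$ through monomials with $|I\cap E|\ge\rk_\tau(E)$, as required.
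\end{proof}

\begin{lem}\label{lem:colon}
Let $I$ be a basis of $\bfJ$, and let $\bfJ^I$ be as in Lemma \ref{lem:lift}. If $K$ is not a basis of $\bfJ^I$, then $\Delta_I^{(b)}\Delta^{(c)}_K$ lies in the ideal of $\widetilde A_\bfJ$ generated by the $\Delta^{(b)}_{I'}$ with $I'<_bI$.
\end{lem}
\begin{proof}
By Lemma \ref{lem:two} we may work in $A_\bfJ$. Use the good order $b+1,\dots,b+n$. Let $\bar H_\tau$ be a term of \eqref{eq:TL} which is nonzero in $A_\bfJ$. Write $w_1,\dots,w_n$ for the standard basis of $\bC^n$. Let $U$ be spanned by the vectors $w_i+w_j$ for the arcs $\{i,j\}$ of $\tau$, together with the $w_i$ for $i\in I\cap K$.

The nonzero Pl\"ucker coordinates of $U$ are indexed by the sets occurring in pairs compatible with $\tau$. All these sets are bases of $\bfJ$, so $U\in\Pi_\bfJ$. One of them is $K$, so $U\notin\Pi_{\bfJ^I}$. Therefore the smallest of them, $I_\tau$, differs from $I$, and $I_\tau<_bI$. By \eqref{eq:tri}, $\bar H_\tau$ lies in the required ideal.
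\end{proof}

\subsection{Higher degrees}
We finish with the usual filtration argument of standard monomial theory; compare \cite{BL}.

\begin{proof}[Proof of Theorem \ref{thm:C}]
We prove $\widetilde A_{\bfJ,\bfm}=A_{\bfJ,\bfm}$ for all $\bfJ$ by induction on $m=\sum m_b$. Choose $b$ with $m_b>0$, and list the bases $I_1,I_2,\dots$ of $\bfJ$ in an order extending $\le_b$. Filter $\widetilde A_{\bfJ,\bfm}$ by the ideals $(\Delta^{(b)}_{I_1},\dots,\Delta^{(b)}_{I_s})$. By Lemma \ref{lem:colon}, the $s$-th subquotient is a quotient of the component of $\widetilde A_{\bfJ^{I_s}}$ whose multidegree is $\bfm$ with $m_b$ lowered by one. Induction and Theorem \ref{thm:A} give
\[
\dim\widetilde A_{\bfJ,\bfm}\le\sum_s\dim R_{\bfJ^{I_s},m-1}\le\dim R_{\bfJ,m}=\dim A_{\bfJ,\bfm}.
\]
The second inequality holds because, in the domain $R_{\bfJ^{I_s}}$, the coordinates $\Delta_{I_1},\dots,\Delta_{I_{s-1}}$ vanish and $\Delta_{I_s}$ does not. Hence $\widetilde A_\bfJ=A_\bfJ$.

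Now let $\mathcal K$ be the kernel of the map from $S[\ve]$, modulo the listed elements, onto $\underline\Pl_\bfJ$. Since $\underline\Pl_\bfJ$ has no $\ve$-torsion, we get $\mathcal K=\ve\mathcal K$. The module $\mathcal K$ is nonnegatively graded by $\deg\ve=1$ and $\deg\Delta^{(b)}_I=|I\cap[b]|$, so $\mathcal K=0$. The statement for the fibers follows by specializing $\ve$ and applying Theorem \ref{thm:B}.
\end{proof}

\end{document}
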